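# Exact and optimal control of roughening in the stochastic Kuramoto–Sivashinsky equation with one point actuator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a static feedback acting through one point actuator can give the stochastic Kuramoto–Sivashinsky equation any prescribed saturated roughness. This holds for the full nonlinear equation with space-time white noise, for every domain size and initial condition, and the convergence is exponential. The method is to raise the mean of the solution to a level $U$, so that the nonlinearity carries every fluctuation past the actuator. We also determine how large $U$ must be. With $m$ actuators, the least squared roughness over all non-anticipating controls is asymptotic to $C_*\sigma^2\nu^{-1/4}(mU)^{-3/4}$, where $C_*=\frac4{21}\Gamma(\frac14)(4\pi)^{3/4}$. Proportional feedback with gain $3U$ attains this limit.

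## 1. Introduction

Interfaces that roughen under the joint action of instability and noise occur in ion sputtering, film deposition and falling liquid films. The stochastic Kuramoto–Sivashinsky (sKS) equation is a standard model for them. Applications call for a specified roughness, which should ideally be produced with few localized actuators and sensors.

Here we show that one actuator is enough for every target, however many modes are unstable. The roughness does not depend on the mean of the solution, but the mean sets the speed at which fluctuations travel, and we use it as a design parameter. We then prove that a proportional feedback uses this freedom in an asymptotically optimal way.

Earlier roughness controllers for the sKS equation were designed on modal truncations, some with nonlinear feedback [1,2]. Our starting point is the linear methodology of Gomes, Kalliadasis, Papageorgiou, Pavliotis and Pradas [3], whose matrix problem was studied further in [4]. It writes $u=w+v$, with $w$ solving the linear equation, and assigns the variance of $w$. It uses at least as many actuators as there are unstable modes, and it cannot go below the variance of the uncontrolled modes. The assignment is approximate, because $v$ is forced by $ww_x$ and so does not vanish. For point actuators, [3] also uses $\operatorname{tr}(e^{tC}e^{tC^T})=\operatorname{tr}e^{t(C+C^T)}$, which holds for all $t$ only if $C$ is normal, and its computations reach a limited range of targets.

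Rigorous results are available for neighbouring problems. These include stabilization by sufficiently many actuators, for the deterministic equation [5,6] and for stochastic parabolic equations [7], and ergodicity of the uncontrolled sKS equation [8,9]. We know of no earlier theorem that assigns the roughness of the nonlinear equation exactly with point actuators, or that gives its sharp lower limit over all controls.

The idea that transport helps a localized control is not new. Tomlin and Gomes [10] observed numerically that advection improves point-actuated control of the deterministic equation. Related ideas appear in pinning control with a drift [11], in stabilization by one moving actuator [12], and in the return method for Burgers' equation [13]. Our a priori bound adapts the background flow method [14–16]. Our lower bound rests on the principle of minimum variance control, that noise entering during a delay cannot be cancelled [17,18].

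Section 2 describes the problem and Section 3 states the results. Section 4 treats feedback with arbitrary gain, Section 5 treats large gain, and Section 6 proves the lower bound. We conclude in Section 7.

## 2. The sKS equation with point actuators

On $\mathbb T=\mathbb R/2\pi\mathbb Z$ we consider
$$
u_t=-\nu u_{xxxx}-u_{xx}-uu_x+\sigma\xi+\sum_{n=1}^m f_n(t)\,\delta(x-x_n),\tag{1}
$$
where $\nu,\sigma>0$. Small $\nu$ corresponds to a large domain.

We use the inner product $\langle u,v\rangle=\frac1{2\pi}\int uv^*dx$, with norm $\|\cdot\|$, and write
$$e_k=e^{ikx},\qquad \hat u_k=\langle u,e_k\rangle,\qquad \bar u=\hat u_0,\qquad u^\circ=u-\bar u .$$
The noise is $\xi=\dot W=\sum_k\dot W_ke_k$, where $W$ is a cylindrical Wiener process on real $L^2(\mathbb T)$. Thus $\mathbb E|W_k(t)|^2=t$.

A control is *admissible* if the $f_n$ are progressively measurable with locally square integrable paths, and $u$ is an adapted distributional solution of (1) with continuous paths in $L^2$. Such a control may depend nonlinearly on the whole past of the state and the noise.

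Constants $C,c$ may depend on $\nu,\sigma,m$, but not on $U$ unless stated.

### 2.1. Surface roughening

As in [3], the roughness is $r=\|u^\circ\|$. The least roughness available at mean level $U$ is defined by
$$
R_{\min}(U)^2=\inf\ \liminf_{T\to\infty}\frac1T\int_0^T\mathbb E\,r(t)^2dt .
$$
The infimum is over all positions $x_1,\dots,x_m$, initial data and admissible controls such that
$$
\limsup_{T\to\infty}\frac1T\int_0^T\mathbb E|\bar u(t)|\,dt\le U.\tag{2}
$$

## 3. Linear feedback control methodology

We place the actuators at $x_n=2\pi n/m$, choose a level $U$ and a gain $\mu\in\mathbb R$, and set
$$
f_n=-\mu\,\big(u(x_n,t)-U\big)-(1-\mu)_+\big(\bar u(t)-U\big).\tag{3}
$$
For $\mu\ge1$ each actuator needs only the value of $u$ at its own position. For $\mu<1$ the second term keeps the mean under control.

**Theorem 1.** *Let $\nu,\sigma>0$ and $m\ge1$. In particular, $m=1$ is allowed.*

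*(a) For all $U,\mu\in\mathbb R$, the system (1), (3) has a unique invariant probability measure on $L^2$. Its mean square roughness $R(U,\mu)^2$ is finite and continuous in $\mu$. From every initial condition in $L^2$, $\mathbb E\,r(t)^2$ converges to $R(U,\mu)^2$ exponentially fast.*

*(b) For every $r_d>0$ and all sufficiently large $U$, there is a gain $\mu$ with $R(U,\mu)=r_d$.*

To describe the limit of large $U$, put
$$
S=\sigma^2\nu^{-1/4}(mU)^{-3/4},\qquad C_*=\tfrac4{21}\Gamma(\tfrac14)(4\pi)^{3/4}\approx4.61 .
$$

**Theorem 2.** *Fix $g>0$ and let $\mathcal T=(3-g)/(3+2g)$. As $U\to\infty$,*
$$
\frac{R(U,gU)^2}{C_*S}\longrightarrow\Theta(g):=1+\sum_{l\ge1}\mathcal T^{2l}\big[(l+1)^{7/4}-2l^{7/4}+(l-1)^{7/4}\big].
$$
*In particular $\Theta(g)\ge1$, with equality only for $g=3$.*

**Theorem 3.** *As $U\to\infty$, $R_{\min}(U)^2/(C_*S)\to1$.*

**Remark 1.** Since $R_{\min}$ is nonincreasing, Theorem 3 shows that it is positive for every $U\ge0$. Raising the mean is therefore unavoidable for small targets. As $r_d\to0$, the necessary level is asymptotic to $m^{-1}\nu^{-1/3}(C_*\sigma^2/r_d^2)^{4/3}$.

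**Remark 2.** The function $u(x+Ut,t)-U$ solves the sKS equation with actuators moving at speed $-U$. Theorems 1 and 2 thus also apply to a surface that is regulated about level zero by a scanning actuator.

## 4. Controls with arbitrary gain

### 4.1. Derivation of the controlled equation

With $v=u-U$ and $F(v)=\sum_nf_n\delta(x-x_n)$, the closed loop reads
$$
v_t=-Uv_x-\nu v_{xxxx}-v_{xx}-vv_x+F(v)+\sigma\xi.\tag{4}
$$
Let $\zeta$ solve $\zeta_t=-U\zeta_x-\nu\zeta_{xxxx}+\sigma\xi$ with $\zeta(0)=0$. It is a Gaussian process with continuous paths in $H^1$ [19]. Hence
$$Z=1+\sup_{t\le1}\|\zeta(t)\|_{H^1}$$
has all moments. Translation by $Ut$ preserves white noise, so the law of $Z$ does not depend on $U$.

The difference $v-\zeta$ solves a parabolic equation with random coefficients. Point evaluation is bounded on $H^1$, so $F$ is a lower order term, and Galerkin's method applies as for the uncontrolled equation [8]. It gives a unique global solution with $v-\zeta\in C([0,T];L^2)\cap L^2(0,T;H^2)$. Gronwall's inequality for the difference of two solutions gives continuous dependence on $(v(0),\zeta,\mu)$. Thus (4) defines a Feller process on $L^2$.

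### 4.2. Proof of applicability of the feedback

**Lemma 1.** *There is $\kappa>0$ such that, with $K_\mu=C(1+\mu_+)^{1/2}(1+\mu_-)^{16}$, almost surely*
$$
\|v(t)\|\le e^{-\kappa t}\|v(0)\|+K_\mu Z^{16}\quad(t\le1),\qquad
\|v\|_{L^4(0,1;H^1)}\le C\big(\|v(0)\|+K_\mu Z^{16}\big).
$$
*The constants do not depend on $U$ or $\mu$.*

*Proof.* We argue pathwise. Put $M=1+\mu_-^2$, $\lambda=C_1(M+Z^2)^2$ and $\ell=c_1\lambda^{-1/2}$, with $C_1$ large and $c_1$ small.

Take a smooth even $\rho\ge0$ supported in $(-\ell,\ell)$, with $\bar\rho=1$ and $\|\rho^{(j)}\|_\infty\le C\ell^{-1-j}$ for $j=0,1$. Let $\varphi$ be the odd periodic function with $\varphi'=\lambda(1-\rho)$. Then $\|\varphi\|_{H^2}\le C\lambda^2$.

A subscript $b$ denotes translation by $b$. Define
$$
\dot b=U+\langle\rho_b,v-\zeta\rangle,\quad b(0)=0,\qquad h=\varphi_b+\zeta,\qquad\eta=v-h .
$$
By parity, $\dot b-U=\langle\rho_b,\eta\rangle$. The terms containing $U$ cancel in the energy identity, which is
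$$
\begin{aligned}
\tfrac12\tfrac d{dt}\|\eta\|^2+\nu\|\eta_{xx}\|^2={}&\Big[\langle\rho_b,\eta\rangle\langle\varphi_b',\eta\rangle-\tfrac12\langle\varphi_b',\eta^2\rangle\Big]+\langle F(v),\eta\rangle-\tfrac12\langle\zeta_x,\eta^2\rangle\\
&+\|\eta_x\|^2+\langle h_x+\tfrac12h^2,\eta_x\rangle-\nu\langle\varphi_b'',\eta_{xx}\rangle .
\end{aligned}
$$

Let $s=\langle\rho_b,\eta^\circ\rangle$, so that $\langle\varphi_b',\eta\rangle=-\lambda s$. The bracket equals
$$
-\lambda s^2-\tfrac\lambda2\|\eta^\circ\|^2+\tfrac\lambda2\langle\rho_b,(\eta^\circ)^2\rangle .
$$
Since $\langle\rho_b,(\eta^\circ)^2\rangle\le s^2+\ell^2\|\eta_x\|_\infty^2$, for small $c_1$ the bracket is at most $-\frac\lambda2\|\eta^\circ\|^2+\frac\nu8\|\eta_{xx}\|^2$.

For the feedback term there are two cases. If $\mu\ge1$, then
$$
f_n\eta(x_n)\le-\tfrac\mu2\eta(x_n)^2+\tfrac\mu2h(x_n)^2\le-\tfrac14\bar\eta^2+\tfrac12\|\eta^\circ\|_\infty^2+\tfrac\mu2\|h\|_\infty^2 .
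$$
If $\mu<1$, then $f_n=-\bar\eta-\bar h-\mu(\eta^\circ+h^\circ)(x_n)$, and we apply Young's inequality. In both cases, with $\kappa=m/16\pi$,
$$
\langle F(v),\eta\rangle\le-2\kappa\bar\eta^2+CM\|\eta^\circ\|_\infty^2+C(M+\mu_+)\|h\|_\infty^2 .
$$

Since $\zeta_x$ has mean zero, we also have $-\frac12\langle\zeta_x,\eta^2\rangle\le\kappa\bar\eta^2+CZ^2\|\eta^\circ\|_\infty^2$. Using $\|\eta^\circ\|^2_\infty\le C\|\eta_x\|^2\le C\|\eta^\circ\|\|\eta_{xx}\|$, we find
$$
C(M+Z^2)\|\eta^\circ\|_\infty^2+\|\eta_x\|^2\le\tfrac\nu8\|\eta_{xx}\|^2+(\tfrac\lambda2-\kappa)\|\eta^\circ\|^2
$$
for large $C_1$. The last two terms of the identity are at most $\frac\nu4\|\eta_{xx}\|^2+C\lambda^8$. Altogether,
$$
\tfrac d{dt}\|\eta\|^2+2\kappa\|\eta\|^2+\nu\|\eta_{xx}\|^2\le C(1+\mu_+)\lambda^8 .
$$
Both claims follow by integration, using $\|h\|_{H^1}\le C\lambda^2$ and $\|\eta\|_{H^1}^2\le C\|\eta\|\|\eta\|_{H^2}$. ∎

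Restarting at integer times gives, for every $p\ge1$ and $t\ge0$,
$$
\big(\mathbb E\|v(t)\|^p\big)^{1/p}\le e^{-\kappa t}\|v(0)\|+C_pK_\mu.\tag{5}
$$

*Proof of Theorem 1(a).* We use Harris' theorem in the following form [20]. Suppose that (5) holds with $p=1$. Suppose also that on each ball any two transition laws at time $1$ dominate a common measure whose mass is bounded below. Then there is a unique invariant measure, and convergence to it is exponential in total variation.

Take $v(0)$ and $\tilde v(0)$ in a ball, and let $d_0=\tilde v(0)-v(0)$. Let $L$ be the linear part of (4), and put $d(t)=(1-t)e^{tL}d_0$. The energy estimate bounds $d$ in $L^4(0,1;H^1)$.

The process $v+d$ starts at $\tilde v(0)$ and equals $v$ at time $1$. It solves (4) with $W$ replaced by $W+\int_0^t\beta$, where
$$
\sigma\beta=(vd+\tfrac12d^2)_x-e^{tL}d_0 .
$$
This drift is adapted. By Lemma 1, $\mathbb E\int_0^1\|\beta\|^2\le K$, with $K$ depending on the ball and on the parameters, including $U$ and $\mu$.

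Switch $\beta$ off when $\int_0^t\|\beta\|^2$ reaches $2K$, and let $D$ be the Girsanov density that removes the resulting drift. Then $\mathbb E|\log D|\le\sqrt{2K}+K$. Hence, for some $\epsilon=\epsilon(K)\in(0,1)$, the event
$$\Omega_0=\Big\{\int_0^1\|\beta\|^2<2K,\ D\ge\epsilon\Big\}$$
has probability at least $1/4$. Both transition laws dominate $\epsilon\,\mathbb P(\{v(1)\in\cdot\}\cap\Omega_0)$, so Harris' theorem applies. Together with (5) for $p=4$, it gives exponential convergence of $\mathbb E r^2$.

Write $\mathbb E_{\rm st}$ for expectation under the invariant measure. By (5) and Lemma 1,
$$
\mathbb E_{\rm st}\|v\|_{H^1}^4\le CK_\mu^4.\tag{6}
$$
If $\mu_i\to\mu$, the corresponding invariant measures are therefore tight in $L^2$. By continuous dependence, every limit is invariant for the gain $\mu$, and so is the unique invariant measure. Uniform integrability then gives $R(U,\mu_i)\to R(U,\mu)$. ∎

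### 4.3. Reaching large roughness

**Lemma 2.** *If $\mu<0$ and $\Lambda:=1-\nu+m|\mu|/2\pi>0$, then $\liminf_{U\to\infty}R(U,\mu)^2\ge\sigma\sqrt\Lambda$.*

*Proof.* The Fourier coefficients satisfy
$$d\hat v_k=(-iUk\hat v_k+b_k)\,dt+\sigma\,dW_k,\qquad |b_k|\le C_{k,\mu}(\|v\|^2+\|v\|_{H^1}).$$
For $X=\hat v_1$ we have
$$
b_1=(\Lambda-i\bar v)X-\tfrac i2\langle(v^\circ)^2,e_1\rangle+\sum_{k\ne1}c_k\hat v_k,\qquad|c_k|\le C_\mu,
$$
where the sum comes from the feedback.

Let $\Phi=(|X|^2+\sigma^2/4\Lambda)^{1/2}$, and apply Itô's formula to $\Psi_k=X^*\hat v_k/\Phi$ in the stationary state. The only term containing $U$ is $-iU(k-1)\Psi_k$. By (6), the others have expectations bounded independently of $U$. Thus $\mathbb E_{\rm st}\Psi_k\to0$ for each $k\neq1$. Since $\sum_{|k|>N}|\hat v_k|\le CN^{-1/2}\|v\|_{H^1}$, it follows that
$$\mathbb E_{\rm st}\sum_{k\ne1}c_k\Psi_k\to0 .$$

Now apply Itô's formula to $\Phi$. The rotation $-i(U+\bar v)X$ drops out, and the Laplacian of $\Phi$ in the $X$-plane is at least $1/\Phi$. Therefore
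$$
\tfrac12R^2+o(1)\ge\mathbb E_{\rm st}\frac{\Lambda|X|^2+\sigma^2/4}{\Phi}=\Lambda\,\mathbb E_{\rm st}\Phi\ge\tfrac12\sigma\sqrt\Lambda .\qquad∎
$$

## 5. Controls with large gain

In this section $\mu=gU$, $U$ is large, and constants may depend on $g$. Put
$$V=mU,\qquad\gamma=g/2\pi,\qquad P(k)=\nu k^4-k^2,\qquad c_0=1+1/(2\nu),$$
so that $P(k)+c_0\ge1+\nu k^4/2$. We write (4) as
$$
v_t=Av+c_0v-vv_x+\sigma\xi,
$$
$$
Av=-Uv_x-\nu v_{xxxx}-v_{xx}-c_0v-gU\sum_nv(x_n)\delta(x-x_n).
$$
The operator $A$ is defined by its form on $H^2$ and generates an analytic semigroup. It satisfies $\operatorname{Re}\langle Av,v\rangle\le-\|v\|^2-\frac\nu2\|v_{xx}\|^2$.

### 5.1. Computation of the linear roughness

The operator $A$ preserves each class of modes $\{k+mj:j\in\mathbb Z\}$. On such a class $-A/V=ik/m+B$, where
$$
(B\phi)_j=(ij+d_j)\phi_j+\gamma\sum_l\phi_l,\qquad d_j=\frac{P(k+mj)+c_0}V>0 .
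$$
For real $\omega$, let $a_j=i(\omega+j)+d_j$ and $G=\sum_j1/a_j$. The solution of $(i\omega+B)\phi=h$ is
$$
\phi_j=\frac{h_j-\gamma\Sigma}{a_j},\qquad\Sigma=\sum_l\phi_l=\frac{\sum_lh_l/a_l}{1+\gamma G}.\tag{7}
$$
Since $\operatorname{Re}G>0$, we have $|1+\gamma G|\ge1$. We write $N=(V/\nu m^4)^{1/3}$.

**Lemma 3.** *Uniformly in $k$, $\omega$ and large $U$,*
$$\|(1/a_j)\|_{\ell^2}\le C|1+\gamma G|,\qquad\|(i\omega+B)^{-1}\|\le C .$$

*Proof.* Let $j_0$ be an integer nearest to $-\omega$, so that $|a_j|\ge|j-j_0|/2$. If $d_{j_0}\ge1$, then $\|(1/a_j)\|_{\ell^2}\le C$, and both claims follow from (7).

Suppose that $d_{j_0}<1$. Then $|k+mj_0|\le CN^{3/4}$. Consequently $d_{j_0\pm n}\le C(1+n^4/N^3)$ for all $n$, and $d_{j_0\pm n}\ge cn^4/N^3$ for $n>N$. Pairing opposite terms gives
$$
\Big|\frac1{a_{j_0+n}}+\frac1{a_{j_0-n}}\Big|=\frac{|2i(\omega+j_0)+d_{j_0+n}+d_{j_0-n}|}{|a_{j_0+n}a_{j_0-n}|}\le C\,\frac{1+n^4/N^3}{n^2}.\tag{8}
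$$
We use (8) for $n\le N$, and the lower bound on $d_{j_0\pm n}$ for $n>N$. This shows that $G'=\sum_{j\ne j_0}1/a_j$ is bounded. Hence $1/|a_{j_0}|\le C|1+\gamma G|$, which proves the first claim.

It follows that $|\Sigma|\le C\|h\|$, and (7) bounds $(\phi_j)_{j\ne j_0}$ in $\ell^2$. The remaining component is
$$\phi_{j_0}=\Sigma-\sum_{j\ne j_0}h_j/a_j+\gamma\Sigma G',$$
which is also bounded by $C\|h\|$. ∎

We draw two consequences. First, the resolvent identity and Lemma 3 give
$$\|(i\omega-A/V)^{-1}h\|\le C\|(1+i\omega-A/V)^{-1}h\| .$$
Since $e^{tA}$ is a contraction, Plancherel's theorem yields, as in the Gearhart–Prüss theorem,
$$
Q:=V\int_0^\infty e^{tA^*}e^{tA}dt\quad\text{satisfies}\quad\|Q\|\le C.\tag{9}
$$

Second, let $\phi(\omega)$ be the solution (7) for $h_j=\mathbf 1_{j=0}$. Lemma 3 gives $\|\phi(\omega)\|\le C\min(1,1/|a_0|)$, and therefore
$$
J_k:=V\int_0^\infty\|e^{tA}e_k\|^2dt=\frac1{2\pi}\int_{\mathbb R}\|\phi(\omega)\|^2d\omega\le\frac C{1+\nu k^4/V}.\tag{10}
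$$

**Lemma 4.** *Let $\mathcal E$ be the piecewise linear function with nodes $\mathcal E(2\pi l)=\mathcal T^{2l}$ for $l\geq1$ and $\mathcal E(0)=1$. If $U\to\infty$ and $\nu k^4/V\to\theta\in(0,\infty)$, then*
$$J_k\to\int_0^\infty e^{-2\theta s}\mathcal E(s)\,ds .$$

*Proof.* Fix $\omega$, and put $\alpha=\theta+i\omega$ and $q=e^{-2\pi\alpha}$. By dominated convergence, $(1/a_j)\to(1/(\alpha+ij))$ in $\ell^2$.

The sum $G$ has an extra contribution from $|j|\sim N$. To find it, take $n_0>2|\omega|$ and a small $\epsilon>0$, and split the sum into three ranges.

- The terms with $|j|\le n_0$ converge individually.
- The terms with $n_0<|j|\le\epsilon N$, paired about $j=0$ as in (8), contribute $O(n_0^{-1}+\epsilon^3)$.
- For $|j|>\epsilon N$ put $j=Nx$. Since $k=O(N^{3/4})$, we have $a_j/N\to ix+x^4$ and $|a_j|/N\ge cx^4$. These terms form a Riemann sum converging to $\int_{|x|>\epsilon}dx/(ix+x^4)$.

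Letting $n_0\to\infty$ and $\epsilon\to0$, we obtain
$$
G\to\pi\coth\pi\alpha+\int_{\mathbb R}\frac{x^2\,dx}{1+x^6}=\pi\,\frac{1+q}{1-q}+\frac\pi3 .
$$
Consequently
$$
\frac\gamma{1+\gamma G}\to\frac{(1-\mathcal T)(1-q)}{2\pi(1-\mathcal Tq)} .
$$

On $(0,2\pi)$ we have $\sum_je^{ijx}/(\alpha+ij)=2\pi e^{-\alpha x}/(1-q)$. So (7) gives, in $L^2$,
$$
\sum_j\phi_j(\omega)e^{ijx}\to\frac1\alpha\Big(1-\frac{(1-\mathcal T)e^{-\alpha x}}{1-\mathcal Tq}\Big)=\int_0^\infty e^{-i\omega s}e^{-\theta s}\,\mathcal T^{n(x,s)}ds .
$$
Here $n(x,s)=\#\{l\ge0:x+2\pi l<s\}$, and $\mathcal T^0=1$. The spatial mean of $\mathcal T^{2n(x,s)}$ is $\mathcal E(s)$. Dominated convergence in (10) and Plancherel's theorem finish the proof. ∎

**Remark 3.** The limit shows that a disturbance is multiplied by $\mathcal T$ each time it passes an actuator. The gain $3U$ absorbs it completely, whereas $\mathcal T\to-1/2$ as $g\to\infty$. The number $3$ comes from the extra term $\pi/3$, which is produced by the fourth order boundary layer at the actuator.

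Let $z_t=Az+\sigma\xi$ with $z(0)=0$. Reflection in $x$ conjugates $A$ to $A^*$, so $\mathbb E|\hat z_k(t)|^2$ increases to $\sigma^2J_{-k}/V$. By (10),
$$
\sup_t\mathbb E\|z(t)\|_{H^1}^2\le C,\qquad\sup_t\mathbb E\,\bar z(t)^2\le C/V.\tag{11}
$$

We have $\int_{\mathbb R}e^{-2x^4s}dx=c_*s^{-1/4}$ with $c_*=2^{3/4}\Gamma(5/4)$. Sum over $k$ as a Riemann sum in $x=(\nu/V)^{1/4}k$, using Lemma 4 and the dominating bound (10). This gives
$$
\frac1S\lim_{t\to\infty}\mathbb E\|z^\circ(t)\|^2\longrightarrow c_*\int_0^\infty s^{-1/4}\mathcal E(s)\,ds=C_*\Theta(g).\tag{12}
$$
For the last equality, integrate by parts twice, using $(\frac{16}{21}s^{7/4})''=s^{-1/4}$ and $C_*=\frac{16}{21}(2\pi)^{3/4}c_*$.

### 5.2. Effect of the nonlinearity

*Proof of Theorem 2.* Start from $v(0)=0$, and put $y=v-z$ and $\mathcal Z=1+\|z\|_{H^1}$. Then $y_t=Ay+\mathcal N$ and $y(0)=0$, where $\mathcal N=c_0v-vv_x$. By Lemma 1, $\mathcal N$ lies in $L^2(0,T;L^2)$. Interpolation gives
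$$
\|\mathcal N\|\le C\big(\mathcal Z^2+\mathcal Z\|y\|_{H^1}+\|y\|^{5/4}\|y\|_{H^2}^{3/4}\big).
$$

Differentiate $\|y\|^2+\langle Qy,y\rangle$, using $A^*Q+QA=-V$ and (9). We obtain
$$
\int_0^T\big(V\|y\|^2+c\|y\|_{H^2}^2\big)dt\le C\int_0^T\|y\|\,\|\mathcal N\|\,dt .
$$
By Young's inequality, with $\Xi=\mathcal Z^2+\|y\|^{8/5}$,
$$
V\int_0^T\|y\|^2dt\le C_2\int_0^T\big(\mathcal Z^4/V+\Xi\,\|y\|^2\big)dt.\tag{13}
$$

Since $z$ is Gaussian, (11) bounds every moment of $\mathcal Z$. By (5), $(\mathbb E\|y\|^p)^{1/p}\le C_pV^{1/2}$. Thus $(\mathbb E\,\Xi^p)^{1/p}\le C_pV^{4/5}$, uniformly in time. The event $\{C_2\Xi>V/2\}$ therefore has probability $O(V^{-p})$ for every $p$.

On this event, the last term of (13) has expectation $O(1/V)$ per unit time, by Hölder's inequality. Off this event, it is absorbed by the left side. Hence
$$
\frac1T\int_0^T\mathbb E\|y\|^2dt\le CV^{-2}\quad\text{for all }T.\tag{14}
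$$
By Theorem 1(a) and the triangle inequality, $R(U,gU)$ differs from $\lim_t(\mathbb E\|z^\circ\|^2)^{1/2}$ by $O(1/V)=o(S^{1/2})$. The theorem now follows from (12). ∎

*Proof of Theorem 1(b).* Choose $\mu_0<0$ with $\sigma\sqrt\Lambda>r_d^2$. By Lemma 2 and Theorem 2, for all large $U$,
$$R(U,3U)<r_d<R(U,\mu_0).$$
Since $R(U,\cdot)$ is continuous, it takes the value $r_d$. ∎

## 6. Arbitrary controls

We now prove Theorem 3. By (11) and (14), the feedback with level $U-1$ and gain $3(U-1)$ satisfies (2) for large $U$. Theorem 2 then gives $R_{\min}^2\le(1+o(1))C_*S$.

For the lower bound, choose for each large $U$ a nearly optimal control and a horizon $T\ge1$ such that
$$
\mathbf E|\bar u|\le U+1,\qquad\mathbf Er^2\le R_{\min}^2+1/U\le CU^{-3/4}.\tag{15}
$$
Here $\mathbf E$ and $\mathbf P$ average over the noise, a uniform time $t\in[0,T]$ and a uniform point $b\in\mathbb T$, all independent. We must show that $\liminf\mathbf Er^2/S\ge C_*$. We keep the notation $V$, $P(k)$, $c_*$ of Section 5.

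### 6.1. Wave packets in the moving frame

Let $Y(t)=\int_0^t\bar u$ and $w(x,t)=u^\circ(x+Y(t),t)$, so that $\|w\|=r$. By Lévy's characterization, $d\tilde W_k=e^{ikY}dW_k$ defines a cylindrical Wiener process for the same filtration. For smooth $\psi$ with mean zero,
$$
d\langle w,\psi\rangle=\Big[-\langle w,\nu\psi''''+\psi''\rangle+\tfrac12\langle w^2,\psi'\rangle+\tfrac1{2\pi}\sum_nf_n\psi^*(x_n-Y)\Big]dt+\sigma\langle d\tilde W,\psi\rangle.\tag{16}
$$

Fix a small $\ell>0$ and a smooth real $\chi$ supported in $(-\ell,\ell)$ with $\|\chi\|=1$. Constants may now depend on $\chi$. For $U^{1/8}\le|k|\le U^{3/10}$ define
$$
\psi_k=\frac{(\chi_be_k)'}{ik}=\Big(\chi_b+\frac{\chi_b'}{ik}\Big)e_k,\qquad X_k=\langle w,\psi_k\rangle .
$$
Let $|\cdot|$ denote the Euclidean norm over this range of $k$. Bessel's inequality gives $|X|\le\|\chi_bw\|+CU^{-1/8}r$. The average of $\|\chi_bw\|^2$ over $b$ is $r^2$, so
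$$
\mathbf E|X|^2\le(1+o(1))\,\mathbf Er^2.\tag{17}
$$

Each $\psi_k$ is an approximate eigenfunction:
$$\nu\psi_k''''+\psi_k''-P(k)\psi_k=e_k\sum_{j=1}^5c_j(k)\chi_b^{(j)},\qquad|c_j(k)|\le C|k|^3 .$$
By Bessel's inequality, this remainder contributes to (16) a vector of norm at most $CU^{9/10}r$. The nonlinear term is at most $C|k|r^2$ for each $k$, and so has norm at most $CU^{9/20}r^2$.

### 6.2. Noise that the actuators cannot reach

Fix $s\in(0,2\pi)$ and put $\tau=s/V$. Let $\mathcal F$ be the event that $t\ge\tau$ and that no point $x_n-Y$ enters $(b-\ell,b+\ell)$ during $[t-\tau,t]$.

In that time each actuator sweeps an arc of length at most $\int_{t-\tau}^t|\bar u|$. Averaging over $b$ and using (15), we obtain
$$
\mathbf P(\mathcal F^c)\le\frac\tau T+\frac{m\big(2\ell+(U+1)\tau\big)}{2\pi}=\frac s{2\pi}+\frac{m\ell}\pi+o(1).\tag{18}
$$

On $\mathcal F$ the control term in (16) vanishes throughout $[t-\tau,t]$. Duhamel's formula gives $X(t)=a+\mathcal G+\mathcal R$ on $\mathcal F$, where
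$$
a_k=e^{-P(k)\tau}X_k(t-\tau),\qquad\mathcal G_k=\sigma\int_{t-\tau}^te^{-P(k)(t-t')}\langle d\tilde W(t'),\psi_k\rangle .
$$
For large $U$ we have $P(k)>0$ in our range. By (15) and the bounds of Section 6.1, the remainder satisfies
$$
\mathbf E\big[|\mathcal R|\mathbf 1_{\mathcal F}\big]\le C\tau\big(U^{9/10}\,\mathbf Er+U^{9/20}\,\mathbf Er^2\big)=o(S^{1/2}).\tag{19}
$$

The vectors $a$ and $\mathcal G$ are defined whether or not $\mathcal F$ occurs. For fixed $b$ and $t\ge\tau$, the vector $\mathcal G$ is centred Gaussian and independent of $a$. Regard it as a real vector with covariance $\mathcal C$.

The map $(p_k)\mapsto\sum p_k\psi_k$ is bounded from $\ell^2$ to $L^2$, so $\|\mathcal C\|\le C\tau$. Since $\|\psi_k\|\to1$ uniformly, a Riemann sum gives
$$
\operatorname{tr}\mathcal C=\sigma^2\sum_k\|\psi_k\|^2\int_0^\tau e^{-2P(k)t'}dt'=(1+o(1))\,S\,H(s),\qquad H(s)=\tfrac43c_*s^{3/4}.
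$$

Given $a$, the variable $|a+\mathcal G|^2$ has mean $|a|^2+\operatorname{tr}\mathcal C$. Its variance is at most $4\|\mathcal C\|(|a|^2+\operatorname{tr}\mathcal C)$. For $\epsilon\in(0,\frac12)$, Chebyshev's inequality gives
$$
\mathbb P\big(|a+\mathcal G|^2\le(1-\epsilon)\operatorname{tr}\mathcal C\big)\le\frac{4\|\mathcal C\|}{\epsilon^2\operatorname{tr}\mathcal C}=O(U^{-1/4}).\tag{20}
$$

We combine (18)–(20) by a union bound, which needs no independence between $\mathcal F$ and $\mathcal G$:
$$
\liminf_{U\to\infty}\mathbf P\big(|X|^2\ge(1-2\epsilon)SH(s)\big)\ge1-\frac s{2\pi}-\frac{m\ell}\pi .
$$
Integrate against $H'(s)\,ds$. By Fatou's lemma and (17),
$$
\liminf_{U\to\infty}\frac{\mathbf Er^2}S\ge(1-2\epsilon)\,c_*\int_0^{2\pi}\Big(1-\frac s{2\pi}-\frac{m\ell}\pi\Big)s^{-1/4}ds .
$$
As $\epsilon,\ell\to0$, the right side tends to $\frac{16}{21}(2\pi)^{3/4}c_*=C_*$. This proves Theorem 3. ∎

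## 7. Conclusions

One point actuator with static feedback assigns every positive saturated roughness to the nonlinear sKS equation, on a domain of any size. Small roughness requires a large mean level, and we have found the exact asymptotic relation between the two. To leading order, no other placement of the actuators and no nonlinear or full-information controller improves on equally spaced proportional feedback with gain $3U$.

The results concern the Burgers nonlinearity and space-time white noise. The KPZ nonlinearity, which [3] treats with distributed controls, is not covered, since its mean does not produce transport. The gain in Theorem 1(b) comes from a continuity argument, and Theorem 2 gives an explicit design formula only as $r_d\to0$. Our limits are taken at fixed $\nu$, $\sigma$ and $m$. The value of $R_{\min}$ at moderate $U$ remains to be determined.
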